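\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[An elementary bound on the number of flats]{An elementary bound on the number of rank-$k$ flats in a matroid with no $U_{2,n}$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nelson proved that, for fixed $k$ and $\ell$, projective geometries have the most rank-$k$ flats among matroids of a given large rank with no $U_{2,\ell+2}$-minor. His proof depends on a density Hales--Jewett theorem for matroids. We give a short counting proof that assumes only Kung's bound on the number of points and the axiomatic description of projective geometries.
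\end{abstract}
\maketitle

\section{Introduction}

For a matroid $M$, write $W_k(M)$ for the number of its flats of rank $k$. When $M = \PG(r-1,q)$, this number is the Gaussian coefficient $\qbinom{r}{k}$. Bonin (see \cite[p.~582]{oxley}) proposed that excluding a line is enough to make this example extremal:

\begin{conjecture}\label{bonin}
For each prime power $q$, every rank-$r$ matroid $M$ without a $U_{2,q+2}$-minor satisfies $W_k(M) \le \qbinom{r}{k}$ for all $k \ge 0$.
\end{conjecture}

Kung \cite{kung} proved the case $k=1$, but Blokhuis found counterexamples with $r=3$ and $k=2$; see \cite{nelson,lines}. Nelson \cite{nelson} showed that the bound does hold for fixed $k$ and large $r$, in the following stronger form. Our purpose is to give a simpler proof of his result.

\begin{theorem}\label{main}
Fix integers $\ell \ge 2$ and $k \ge 0$, and let $q$ be the greatest prime power that is at most $\ell$. Every matroid $M$ of sufficiently large rank $r$ with no $U_{2,\ell+2}$-minor satisfies $W_k(M) \le \qbinom{r}{k}$.
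\end{theorem}

The case $k=1$, which we do not assume, is due to Geelen and Nelson \cite{points}. Examples of Brown and Nelson \cite{bn} show that the threshold on $r$ must in general depend on $k$.

We keep the outline of \cite{points,nelson}: pass to a highly connected counterexample, show that its low-rank restrictions are $\GF(q)$-representable, and contract. In \cite{nelson}, representability is certified by an affine geometry restriction that is preserved throughout the contractions. This restriction comes from the density Hales--Jewett theorem for matroids \cite{dhj}, which rests in turn on theorems of Furstenberg and Katznelson and of Geelen and Kabell \cite{gk}.

Our first observation is that no such restriction is needed. A matroid with too many flats has so many points that a projective geometry \emph{minor} can be found afresh after each contraction, and a minor suffices. This also removes the need to count flats in extensions of affine geometries. Our second observation is that the ranks $1,\dotsc,k$ are best treated together. There is then no induction on $k$, and the connectivity reduction becomes a single estimate.

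The minors are supplied by a weak form of the theorem in \cite{gk}. We give a short proof of it in Section~\ref{density}, so that no difficult result is quoted. A reader willing to use \cite{gk} may skip that proof.

\section{Preliminaries}

All matroids are finite, and unexplained terminology is as in \cite{oxley}. From now on $\ell \ge 2$ is an integer, $q$ is the greatest prime power that is at most $\ell$, and $\cU(\ell)$ is the class of matroids without a $U_{2,\ell+2}$-minor. Sets $X$ and $Y$ are \emph{skew} if $r(X \cup Y) = r(X)+r(Y)$.

We quote two results. The first is Kung's bound \cite{kung}, which we often apply without comment.

\begin{theorem}\label{kung}
Each $M \in \cU(\ell)$ satisfies $W_1(M) \le \frac{\ell^{r(M)}-1}{\ell-1} < \ell^{r(M)}$.
\end{theorem}

The second is the classical characterisation of finite projective geometries; see \cite[Theorem 6.1.1]{oxley}.

\begin{theorem}\label{axioms}
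Let $M$ be a simple matroid of rank $n \ge 4$ in which every line has at least three points and every two coplanar lines meet. Then $M \cong \PG(n-1,s)$ for some prime power $s$.
\end{theorem}

A rank-$i$ flat is spanned by $i$ points, so $W_i(M) \le W_1(M)^i$. We set $\qbinom{r}{i}=0$ for $i>r$, and recall that $\qbinom{r}{1} \le q^r$, that $\qbinom{r}{i} \ge q^{i(r-i)}$ for $0 \le i \le r$, and that
\begin{equation}\label{pascal}
\qbinom{r}{i} = \qbinom{r-1}{i-1} + q^i\qbinom{r-1}{i} \qquad (r,i \ge 1).
\end{equation}
The following analogue of (\ref{pascal}) is taken from the proof in \cite{nelson}.

\begin{lemma}\label{recurrence}
Let $i \ge 1$ and let $e$ be a nonloop of a matroid $M$ whose rank-$(i+1)$ restrictions are all $\GF(q)$-representable. Then
\[W_i(M) \le W_{i-1}(M/e) + q^iW_i(M/e).\]
\end{lemma}
\begin{proof}
Exactly $W_{i-1}(M/e)$ flats of rank $i$ contain $e$. Each of the others is a hyperplane of $M|S$, where $S$ is one of the $W_i(M/e)$ flats of rank $i+1$ containing $e$. If $M|S$ is represented in $\GF(q)^{i+1}$, then each hyperplane avoiding $e$ is the zero set of a linear functional that takes the value $1$ at $e$. There are $q^i$ such functionals.
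\end{proof}

\section{Density}\label{density}

Geelen and Kabell \cite{gk} showed that, for every real $\gamma>1$ and every $n$, each $M \in \cU(\ell)$ for which $W_1(M)/\gamma^{r(M)}$ is large enough has a $\PG(n-1,s)$-minor with $s>\gamma$; this formulation is from \cite[Theorem 2.1]{dhj}. Taking $\gamma = q-\frac12$ gives Theorem~\ref{gk} below, which is all that later sections use. We prove it directly, borrowing from \cite{gk} the idea of building a geometry out of lines, one rank at a time.

Given an integer $s \ge 2$, call a line \emph{long} if it has more than $s+1$ points.

\begin{lemma}\label{fewlong}
Let $s \ge 2$ and $n \ge 4$ be integers, and let $\gamma$ be a real number with $\gamma^t > s^t-1$ for $1 \le t<n$. For each $c \ge 0$ there exists $c' > 0$ with the following property. Suppose that $M \in \cU(\ell)$, that $W_1(M) > c'\gamma^{r(M)}$, and that in every minor $N$ of $M$ each point lies on at most $c\gamma^{r(N)}$ long lines. Then $s$ is a prime power and $M$ has a $\PG(n-1,s)$-minor.
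\end{lemma}
\begin{proof}
Note that $\gamma>1$. Replace $M$ by a simple minor that maximises $W_1(M)/\gamma^{r(M)}$, and put $E=E(M)$ and $r=r(M)$. Then $W_1(M/F) \le \gamma^{-t}|E|$ for each rank-$t$ flat $F$. Call a rank-$t$ flat \emph{full} if it has $\frac{s^t-1}{s-1}$ elements and every line inside it has exactly $s+1$. Points are full. Given a full flat $F$ of rank $t$ with $1 \le t<n$, we will find one of rank $t+1$.

Call the parallel classes of $M/F$ \emph{layers}. They partition $E-F$, and each has fewer than $\ell^n$ elements. A layer is \emph{bad} if, for some $I \subseteq F$ and $e \in F-\cl(I)$, it meets a long line of $M/I$ through $e$. Such a line meets at most one layer, and $|F|<\ell^n$ bounds the number of choices for $I$ and $e$. So $F$ and the bad layers together have at most $K\gamma^r$ elements, where $K$ depends only on $\ell$, $n$ and $c$. If every other layer had fewer than $s^t$ elements, then
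\[|E| \le K\gamma^r + (s^t-1)\gamma^{-t}|E|.\]
Since $(s^t-1)\gamma^{-t}<1$ and $|E|>c'\gamma^r$, we can choose $c'$ so that this fails for all $t<n$. Hence some layer $A$ is not bad and has $|A| \ge s^t$.

Take any $e \in F$, and contract the $t$ elements of a basis of $F$ in turn, starting with $e$. This makes $A$ a single parallel class. As $A$ is not bad, each contraction merges the parallel classes inside $A$ in groups of at most $s$. Therefore $|A|=s^t$, and the groups in the first contraction all have size exactly $s$. Since $e$ was arbitrary, every line meeting both $F$ and $A$ has $s+1$ points. The lines joining a given $x \in A$ to $F$ thus cover $1+(s-1)|F| = s^t$ elements of $A$, which is all of them. So every line inside $F \cup A$ meets $F$, and $F \cup A$ is full.

We obtain a full flat $G$ of rank $n$. For each flat $F \subseteq G$ and each $x \in G-F$, the lines from $x$ to $F$ show that $|\cl(F \cup \{x\})| \ge s|F|+1$. If a plane in $G$ contained two disjoint lines, then a point on one of them would lie on at least $s+2$ lines of that plane. The plane would have more than $s^2+s+1$ points, and repeated use of the last inequality would give $|G|>\frac{s^n-1}{s-1}$. So Theorem~\ref{axioms} applies to $M|G$.
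\end{proof}

\begin{theorem}\label{gk}
For each integer $n \ge 4$ there are real numbers $c \ge 0$ and $1<\gamma<q$ such that every $M \in \cU(\ell)$ with $W_1(M)>c\gamma^{r(M)}$ has a $\PG(n-1,q)$-minor.
\end{theorem}
\begin{proof}
Let $\cM$ be the class of matroids in $\cU(\ell)$ with no $\PG(n-1,q)$-minor. Call $\cM$ \emph{$s$-sparse} if $W_1(M)/\gamma^{r(M)}$ is bounded on $\cM$ for some $1<\gamma<s$. By Theorem~\ref{kung}, $\cM$ is $(\ell+1)$-sparse. It therefore suffices to show that if $s \ge q$ is an integer and $\cM$ is $(s+1)$-sparse, then $\cM$ is $s$-sparse. No member of $\cM$ has a $\PG(n-1,s)$-minor, because a prime power exceeding $q$ also exceeds $\ell$.

Choose $\gamma<s$ satisfying the hypothesis of Lemma~\ref{fewlong}. Let $\cM_t$ consist of the members of $\cM$ that have no rank-$(t+1)$ minor with at least $(s+1)^t$ points. Since $\cM$ is $(s+1)$-sparse, $\cM_t=\cM$ for large $t$. We show by induction on $t$ that $W_1(M)/\gamma^{r(M)}$ is bounded on $\cM_t$ by some constant $c_t$. Members of $\cM_0$ have rank zero, so let $t \ge 1$.

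Let $e$ be an element of a simple matroid $N \in \cM_t$, and let $X$ be the union of $\{e\}$ and the long lines through $e$. We claim that $N'=(N|X)/e$ is in $\cM_{t-1}$. If not, then $N'$ has an independent set $Z$ such that $N'/Z$ has rank $t$ and at least $(s+1)^{t-1}$ points. Each of these points is a line through $e$ in $(N|X)/Z$. That line is long, since it contains a long line of $N$ skew to $Z$. So $(N|X)/Z$ has rank $t+1$ and more than $(s+1)^t$ points, contrary to $N \in \cM_t$.

The number of long lines of $N$ through $e$ is therefore $W_1(N') \le c_{t-1}\gamma^{r(N)}$. As $\cM_t$ is minor-closed, Lemma~\ref{fewlong} now provides $c_t$.
\end{proof}

\section{Geometry}

We next show that a dense, highly connected matroid in $\cU(\ell)$ can be contracted to a projective geometry without disturbing a given set of small rank. The first lemma and its proof come from \cite{points,nelson}.

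\begin{lemma}\label{extension}
If $M \in \cU(\ell)$ has rank $r \ge 3$ and has a restriction $R \cong \PG(r-1,q)$, then $\si(M) \cong R$.
\end{lemma}
\begin{proof}
Take a counterexample of least rank, and let $x$ be a nonloop that is parallel to no element of $R$. At most one line of $R$ spans $x$, since two such lines would be coplanar and so would meet in an element of $R$ parallel to $x$. If $r \ge 4$, then contracting an element of $R$ on no such line gives a smaller counterexample. So $r=3$, and $M/x$ has rank $2$ and at least $(q^2+q+1)-q$ points. But some power of $2$ lies in $(q,2q]$, so $\ell<2q$ and $q^2+1 \ge \ell+2$. This contradicts $M \in \cU(\ell)$.
\end{proof}

Call $M$ \emph{$b$-round} if each of its cocircuits has rank greater than $r(M)-b$. Contraction preserves this property: a cocircuit of $M/C$ is a cocircuit of $M$, and its rank falls by at most $r_M(C)$. The next proof adapts the method of \cite[Theorem 3.1]{points}, which is to find a geometry inside a dense set skew to the given one; compare also \cite[Lemma 8.1]{exp}.

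\begin{lemma}\label{project}
For all positive integers $k,b,n$ there is a positive integer $h(k,b,n)$ such that, if $M \in \cU(\ell)$ is $b$-round, has rank $r \ge h(k,b,n)$, and satisfies $W_1(M) \ge q^{r-k}$, then
\begin{enumerate}
\item[(a)] $M$ has an independent set $C$ for which $\si(M/C)$ is a projective geometry over $\GF(q)$ of rank at least $n$, and
\item[(b)] every restriction of $M$ of rank at most $k+1$ is $\GF(q)$-representable.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $n \ge k+b+2$. Take $c$ and $\gamma<q$ from Theorem~\ref{gk}, and choose $h(k,b,n)$ so that
\[q^{r-k} > \ell^{k+1} + r\ell^{k+2}c\gamma^r \qquad\text{for all } r \ge h(k,b,n).\]
Let $S \subseteq E(M)$ have rank at most $k+1$. We will find an independent set $C$ of $M/S$ with $\si(M/C) \cong \PG(n-1,q)$. This proves both parts, since $M|S=(M/C)|S$.

Let $\{e_1,\dotsc,e_m\}$ be a basis of $M/S$, and let $I_j=\{e_1,\dotsc,e_j\}$. Each $x \notin \cl(S)$ lies in $\cl(S \cup I_j)-\cl(S \cup I_{j-1})$ for some $j \ge 1$, and the flat $\cl(I_{j-1} \cup \{x\})$ is then skew to $S$. For a fixed $j$, these flats correspond to points of $M/I_{j-1}$ spanned by $S \cup \{e_j\}$, so there are fewer than $\ell^{k+2}$ of them. Thus $E(M)$ is covered by $\cl(S)$ and at most $r\ell^{k+2}$ flats skew to $S$. One of the latter has more than $c\gamma^r$ points, and so has a $\PG(n-1,q)$-minor by Theorem~\ref{gk}.

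Hence $M/S$ has an independent set $C$ such that $M/C$ has a restriction $R \cong \PG(n-1,q)$. Choose $C$ maximal with this property. Every element of $M/C$ is then spanned in $M/C$ by $S$ or by $E(R)$, for otherwise it could be added to $C$. If $R$ is not spanning in $M/C$, then the complement of a hyperplane containing $E(R)$ is a cocircuit spanned by $S$. Its rank is at most $k+1 \le n-b \le r(M/C)-b$, which is impossible as $M/C$ is $b$-round. So $R$ is spanning, and $\si(M/C) \cong R$ by Lemma~\ref{extension}.
\end{proof}

\section{The Main Theorem}

It remains to prove Theorem~\ref{main}, which we phrase with a named threshold. Exponential weights were used in a similar way in \cite{points,nelson} to keep the rank of a minimal counterexample large.

\begin{theorem}
For all integers $\ell \ge 2$ and $k \ge 0$ there is an integer $g(\ell,k)$ such that every $M \in \cU(\ell)$ of rank at least $g(\ell,k)$ satisfies $W_k(M) \le \qbinom{r(M)}{k}$.
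\end{theorem}
\begin{proof}
The case $k=0$ is trivial, so let $k \ge 1$. For real $\lambda \ge 1$, call a matroid $N$ \emph{$\lambda$-overfull} if
\[W_i(N) > \lambda^i\qbinom{r(N)}{i} \quad\text{for some } i \in \{1,\dotsc,k\},\]
and \emph{overfull} if this holds with $\lambda=1$. Such an $i$ is at most $r(N)$, and $W_1(N)^i \ge W_i(N) > \lambda^iq^{i(r(N)-i)}$. So every $\lambda$-overfull matroid $N$ satisfies
\begin{equation}\label{dense}
W_1(N) > \lambda\max(1,q^{r(N)-k}).
\end{equation}

Let $\theta=\frac23q>1$, and choose a positive integer $b$ with $(\frac23)^bq^{k^2} \le \frac13$. Put $n_1=h(k,b,1)$ and $n_2=h(k,b,n_1)$, and choose $g=g(\ell,k)$ with $\theta^{g-n_2} \ge \ell^{n_2}$. Suppose for a contradiction that some $M_0 \in \cU(\ell)$ of rank at least $g$ is overfull.

Among the restrictions $M$ of $M_0$ that are $\theta^{r(M_0)-r(M)}$-overfull, choose one of least rank. Write $r=r(M)$ and $\lambda=\theta^{r(M_0)-r}$. By (\ref{dense}) and Theorem~\ref{kung} we have $\theta^{g-r} \le \lambda<\ell^r$, so $r>n_2$.

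\begin{claim}\label{round}
$M$ is $b$-round.
\end{claim}
\begin{proof}[Proof of claim]
Suppose that $D$ is a cocircuit of rank at most $r-b$, and let $H=E(M)-D$. A restriction of $M$ of rank $r-j<r$ is not $\lambda\theta^j$-overfull, so it has at most $\lambda\theta^jq^{r-j}=(\frac23)^j\lambda q^r$ points. Hence $W_1(M|D) \le (\frac23)^b\lambda q^r$ and
\[W_1(M) \le W_1(M|H)+W_1(M|D) \le \lambda q^r.\]
Let $1 \le i \le \min(k,r)$. Each rank-$i$ flat either lies in $H$ or is spanned by an element of $D$ and $i-1$ further points. Using $q^i\qbinom{r-1}{i} \le \qbinom{r}{i}$ and $q^{ri} \le q^{k^2}\qbinom{r}{i}$, we get
\begin{align*}
W_i(M) &\le W_i(M|H) + W_1(M|D)\,W_1(M)^{i-1}\\
&\le (\lambda\theta)^i\qbinom{r-1}{i} + (\tfrac23)^b\lambda^iq^{ri}\\
&\le \left(\tfrac23+\tfrac13\right)\lambda^i\qbinom{r}{i}.
\end{align*}
So $M$ is not $\lambda$-overfull, a contradiction.
\end{proof}

By (\ref{dense}), \ref{round} and Lemma~\ref{project}(a), $M$ has an independent set $C$ such that $\si(M/C)$ is a projective geometry over $\GF(q)$ of rank at least $n_1$. Now $M$ is overfull and $M/C$ is not. Contracting the elements of $C$ one at a time, we therefore reach an overfull matroid $N$ with a nonloop $e$ such that $N/e$ is not overfull.

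The matroid $N$ is $b$-round, has rank at least $n_1$, and satisfies (\ref{dense}) with $\lambda=1$. By Lemma~\ref{project}(b), its restrictions of rank at most $k+1$ are $\GF(q)$-representable. Lemma~\ref{recurrence} and (\ref{pascal}) now give
\[W_i(N) \le \qbinom{r(N)-1}{i-1} + q^i\qbinom{r(N)-1}{i} = \qbinom{r(N)}{i}\]
for every $i \in \{1,\dotsc,k\}$. This contradicts the fact that $N$ is overfull.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bn}
A. Brown, P. Nelson,
Matroids with no $U_{2,n}$-minor and many hyperplanes,
arXiv:1708.06790.

\bibitem{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\bibitem{points}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\bibitem{exp}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
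arXiv:1110.6668.

\bibitem{dhj}
J. Geelen, P. Nelson,
A density Hales--Jewett theorem for matroids,
arXiv:1210.4522.

\bibitem{lines}
J. Geelen, P. Nelson,
The number of lines in a matroid with no $U_{2,n}$-minor,
European J. Combin. 50 (2015), 115--122.

\bibitem{kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle, WA, 1991),
Contemp. Math. 147, Amer. Math. Soc., Providence, RI, 1993, 21--61.

\bibitem{nelson}
P. Nelson,
The number of rank-$k$ flats in a matroid with no $U_{2,n}$-minor,
J. Combin. Theory Ser. B 107 (2014), 140--147.

\bibitem{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York, 2011.

\end{thebibliography}
\end{document}
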